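\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\hrw}{\mathbf{E}_{\infty}\textnormal{-}ev}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fil}{fil}
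\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Flat descent for the perfect even filtration]{A short proof of flat descent for the perfect even filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pstr\k{a}gowski's theorem that the perfect even filtration satisfies faithfully flat descent, and of the resulting comparison with the filtration of Hahn-Raksit-Wilson. The argument replaces the theory of even envelopes by one factorization lemma, proved by induction on cells. It also shows that descent along a map of $\E_1$-rings holds as soon as the cofibre is even flat on the right, with no condition on its left module structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{P}, Pstr\k{a}gowski attached a filtration to every module over an $\E_1$-ring and proved that it satisfies flat descent. Descent is what connects his construction to the even filtration of $\E_\infty$-rings of Hahn-Raksit-Wilson \cite{HRW}, and through it to the Adams-Novikov filtration and the motivic filtrations on topological Hochschild homology. In this paper, we prove the descent and comparison theorems directly from the definitions.

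Fix an $\E_1$-ring $R$. The $\infty$-category $\Perf(R)_{ev}$ of \emph{perfect even} modules is the closure of $\{\Sigma^{2k}R\}_{k \in \mathbb{Z}}$ under extensions and retracts in left $R$-modules. A map $A' \to A$ between such modules is a \emph{cover} if it has perfect even fibre. Covers generate a Grothendieck topology, for which each $R$-module $M$ gives a sheaf of spectra $Y_R(M) = \map_R(-,M)$.

\begin{definition}[{\cite[Definition 1.1]{P}}]
\label{def:filtration}
The \emph{(perfect) even filtration} of $M$ is
\[
\fil^q_{ev/R}(M) = \big(\tau_{\geq 2q} Y_R(M)\big)(R),
\]
with the truncation formed in sheaves of spectra on $\Perf(R)_{ev}$.
\end{definition}

A filtered colimit of perfect even modules is called \emph{even flat}. For a map of rings $R \to S$ and $n \geq -1$, let $S^{[n]}$ denote the $R$-bimodule $S^{\otimes_R (n+1)}$, so that $M \to S^{[\bullet]} \otimes_R M$ is the cobar resolution of $M$.

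\begin{theorem}[\ref{thm:descent}]
\label{thm:intro_descent}
Suppose that the cofibre of a map of $\E_1$-rings $R \to S$ is even flat as a right $R$-module. Then, for every left $R$-module $M$,
\[
\fil^*_{ev/R}(M) \to \Tot \fil^*_{ev/R}(S^{[\bullet]} \otimes_R M)
\]
is an equivalence after completion.
\end{theorem}

This contains \cite[Theorem 6.26]{P}, where the cofibre is also required to be homologically even as a left module.

An algebra $S$ over an $\E_2$-ring $R$ is \emph{faithfully even flat} if $S$ and $\cofib(R \to S)$ are even flat. For such algebras one can let the ring vary along the resolution, and one deduces the comparison theorem. The next two statements are \cite[Theorems 6.27 and 7.5]{P}; see Warning \ref{warn:rings} for the ring structures in the first.

\begin{theorem}[\ref{thm:algebras}]
Suppose that $S$ is a faithfully even flat $\E_1$-algebra over an $\E_2$-ring $R$. Then, for every $R$-module $M$,
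\[
\fil^*_{ev/R}(M) \to \Tot \fil^*_{ev/S^{[\bullet]}}(S^{[\bullet]} \otimes_R M)
\]
is an equivalence after completion.
\end{theorem}

\begin{theorem}[\ref{thm:comparison}]
Suppose that an $\E_\infty$-ring $R$ has a faithfully even flat $\E_\infty$-algebra whose odd homotopy groups vanish. Then the Hahn-Raksit-Wilson filtration of every $R$-module $M$ is the completion of $\fil^*_{ev/R}(M)$.
\end{theorem}

Let us explain where the simplification lies. Write $C = \cofib(R \to S)$. The essential point, both here and in \cite{P}, is that
\begin{equation}
\label{eq:basic}
M \to S \otimes_R M \to C \otimes_R M
\end{equation}
induces short exact sequences of homotopy sheaves. In \cite[Lemma 6.22]{P} this is proved by a parity argument, which is prepared in four steps:
\begin{enumerate}
\item one constructs $\pi_*$-even envelopes by the small object argument and proves that they are weakly unique (Propositions 4.11 and 4.12 there),
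\item one uses envelopes to characterize homologically even modules by their tensor products (Theorem 4.16),
\item one deduces that tensoring with $S$ and $C$ preserves homological evenness (Lemmas 6.7--6.9),
\item one reduces from an arbitrary $M$ to a homologically even one (Lemma 6.21).
\end{enumerate}
Wagner's extension of the theorem to solid ring spectra \cite[\S 2.4]{W} also passes through a tensor criterion for homological evenness, and assumes flatness on both sides.

We need none of these steps. Instead, we show in Lemma \ref{lem:factor} that a map from a perfect even module $A$ to $C \otimes_R M$ always factors through $C \otimes_R B$ for some perfect even $B \to M$. The pullback of $S \otimes_R B \to C \otimes_R B$ to $A$ has fibre $B$. It is therefore a cover, and on it the given map lifts to $S \otimes_R M$. This proves exactness for all $M$ at once. To pass from exactness to descent we work with the bounded above spectra $M/\fil^q_{ev/R}(M)$, which removes the need for the homological resolutions and the spectral sequence of \cite[\S 5]{P}.

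Several ingredients are borrowed. Lemma \ref{lem:factor} is modelled on the equational criterion for flatness \cite[Tag 00HK]{Stacks}, and its base case is a compactness and duality argument which also occurs in the proof of \cite[Theorem 4.16]{P}. Dimension shifting along \eqref{eq:basic} is used in the proof of \cite[Theorem 6.26]{P}. Combining it with a coconnectivity bound is a standard way to prove flat descent; compare \cite[\S D.6.4]{SAG} and Burklund-Subramanian \cite[\S 1.3]{BS}, who likewise impose a one-sided condition. Lemma \ref{lem:even_ring} and Proposition \ref{prop:change} are due to Pstr\k{a}gowski, and Lemma \ref{lem:hrw} to Hahn-Raksit-Wilson. We include proofs of all three, so that from \cite{P} and \cite{HRW} we use only definitions.

The other results of \cite{P} are neither used nor reproved here. These include the multiplicative structure, the calculations for connective rings, and the verification of even flatness in arithmetic examples.

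\subsection*{Notation and terminology}

Modules are left modules unless we say otherwise, and a property of right modules is the corresponding property over $R^{op}$. A ring is \emph{even} if its odd homotopy groups vanish. A filtered spectrum $F^*$ is \emph{complete} if $\varprojlim F^q = 0$; a map is an equivalence after completion exactly when it is one on associated graded objects. We write $\Tot$ for the limit of a cosimplicial or semicosimplicial object. Forgetting the codegeneracies does not change it \cite[6.5.3.7]{HTT}.

\section{The even filtration}

In this section, we record the formal consequences of Definition \ref{def:filtration} that we need.

\subsection{Sheaves and their truncations}

Covers are stable under pullback and composition because $\Perf(R)_{ev}$ is closed under extensions. We write $\Shv(R)$ for the $\infty$-category of sheaves of spectra; that is, of presheaves which take the \v{C}ech nerve of every cover to a limit diagram. In a stable $\infty$-category the target of any map is the colimit of its \v{C}ech nerve, so $Y_R$ is an exact functor $\Mod_R \to \Shv(R)$. A section over $A$ of a presheaf of abelian groups is \emph{locally zero} if it vanishes on some cover of $A$.

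\begin{recollection}[{\cite[Proposition 1.3.2.7]{SAG}}]
For $X \in \Shv(R)$, let $\pi_k X$ be the sheafification of $A \mapsto \pi_k(X(A))$. Fibre sequences of sheaves are computed pointwise and induce long exact sequences of homotopy sheaves. As on any site, there is a $t$-structure in which
\begin{enumerate}
\item $X \in \Shv(R)_{<n}$ if and only if $\pi_k(X(A)) = 0$ for all $A$ and all $k \geq n$,
\item $X \in \Shv(R)_{\geq n}$ if and only if $\pi_k X = 0$ for all $k < n$; that is, if and only if every class in $\pi_k(X(A))$ with $k<n$ is locally zero.
\end{enumerate}
\end{recollection}

\begin{notation}
We set
\[
Q^q_R(M) = \big(\tau_{<2q} Y_R(M)\big)(R) \simeq \cofib\big(\fil^q_{ev/R}(M) \to M\big).
\]
The homotopy groups of this spectrum vanish in degrees $\geq 2q$, whatever $M$ is.
\end{notation}

\begin{lemma}
\label{lem:exact}
The functor $Q^q_R$ preserves every cofibre sequence $M' \to M \to M''$ for which $\pi_{2q} Y_R(M) \to \pi_{2q} Y_R(M'')$ is an epimorphism of sheaves.
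\end{lemma}

\begin{proof}
Let $X' \to X \to X''$ be the image of the sequence under $Y_R$, and consider the fibre sequence
\[
\fib(\tau_{\geq 2q} X \to \tau_{\geq 2q} X'') \to X' \to \fib(\tau_{<2q} X \to \tau_{<2q} X'').
\]
The last term lies in $\Shv(R)_{<2q}$. The first lies in $\Shv(R)_{\geq 2q}$ by the hypothesis and the long exact sequence. Hence the last term is $\tau_{<2q}X'$, and we conclude by evaluating at $R$.
\end{proof}

\begin{lemma}[{\cite[Proposition 2.40]{P}}]
\label{lem:even_ring}
If $R$ is even, then $\fil^q_{ev/R}(M) \to M$ identifies its source with $\tau_{\geq 2q}M$.
\end{lemma}

\begin{proof}
Every map $A \to \Sigma B$ with $A$ and $B$ perfect even is null: this holds for even suspensions of $R$, and passes to extensions and retracts in each variable. So every cover has a section. Consequently all presheaves are sheaves and truncations are computed pointwise.
\end{proof}

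\subsection{Functoriality}

To give a meaning to the maps in the theorems, we describe how the filtration depends on the pair $(R,M)$.

\begin{construction}
\label{con:functor}
For a map of $\E_1$-rings $g \colon R \to T$, the functor $T \otimes_R -$ preserves perfect even modules, covers and \v{C}ech nerves. Precomposition with it gives an exact functor
\[
g_* \colon \Shv(T) \to \Shv(R), \qquad (g_*X)(A) = X(T \otimes_R A),
\]
which takes $\Shv(T)_{<n}$ into $\Shv(R)_{<n}$. Let $\mathcal{X}$ be the cartesian fibration over $\E_1$-rings classified by these functors. Its objects are pairs $(R,X)$, and a morphism $(R,X) \to (T,X')$ consists of maps $g \colon R \to T$ and $X \to g_*X'$. The natural equivalences $g_*Y_T(N) \simeq Y_R(N)$ and $(g_*X')(R) \simeq X'(T)$ make
\[
(R,M) \mapsto (R,Y_R(M)) \qquad \text{and} \qquad (R,X) \mapsto X(R)
\]
into functors to and from $\mathcal{X}$. Since $g_*$ preserves truncated objects, $(R,X) \mapsto (R,\tau_{<2q}X)$ is left adjoint to the inclusion of the full subcategory of pairs with $X \in \Shv(R)_{<2q}$. These subcategories are nested, so $M \to Q^q_R(M)$ is functorial in $(R,M)$ and $q$. Hence so is its fibre $\fil^q_{ev/R}(M)$.
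\end{construction}

The effect of this functor on a morphism $(R,M) \to (T,N)$ is the value at $R$ of the essentially unique map $\tau_{\geq 2q}Y_R(M) \to g_*\tau_{\geq 2q}Y_T(N)$ lying over $Y_R(M) \to g_*Y_T(N)$. It is thus the canonical map of \cite[Remarks 3.36 and 3.39]{P}.

\section{Even flat bimodules}

This section contains the observation on which the paper rests.

\begin{lemma}[Factorization]
\label{lem:factor}
Let $C$ be an $R$-bimodule which is even flat as a right module. Let $M$ be an $R$-module and $x \colon A \to C \otimes_R M$ a map from a perfect even module. Then there is a map $b \colon B \to M$, with $B$ perfect even, such that $x$ factors through $C \otimes_R b$.
\end{lemma}

\begin{proof}
Call $u \colon M \to M'$ \emph{admissible} if its fibre is perfect even; such maps are closed under composition. Say that $u$ \emph{kills} $x$ if $(C \otimes_R u) \circ x$ is null. It suffices to kill $x$ by an admissible map $u$, since we can then take $B = \fib(u)$. We show that the class of those $A$ for which this is possible, for all $M$ and all $x$, contains each $\Sigma^{2k}R$ and is closed under extensions and retracts.

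If $A = \Sigma^{2k}R$, then $x$ is an element of $\pi_{2k}(C \otimes_R M)$, a group which depends only on the right module structure of $C$. Write $C \simeq \varinjlim C_\alpha$ as a filtered colimit of perfect even right modules. For some $\alpha$, the element $x$ comes from an element $y$ of
\[
\pi_{2k}(C_\alpha \otimes_R M) \simeq \pi_0 \map_R(\Sigma^{2k} C_\alpha^*, M),
\]
where $C_\alpha^*$ is the $R$-linear dual and the isomorphism is natural in $M$. Duality is exact and takes $R$ to $R$, so $C_\alpha^*$ is a perfect even left module. Thus $M \to \cofib(y)$ is admissible. It sends $y$ to zero, and therefore kills $x$.

Next, let $A' \to A \to A''$ be a cofibre sequence whose outer terms are in the class. Kill the restriction of $x$ to $A'$ by an admissible $M \to M'$. The composite $A \to C \otimes_R M'$ then factors through a map $A'' \to C \otimes_R M'$, which we kill by an admissible $M' \to M''$. The composite $M \to M''$ kills $x$.

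Finally, if $r \colon A_1 \to A$ has a section and $A_1$ is in the class, then an admissible map which kills $x \circ r$ also kills $x$.
\end{proof}

\begin{corollary}
\label{cor:epi}
Let $R \to S$ be a map of $\E_1$-rings whose cofibre $C$ is even flat as a right $R$-module. For every $R$-module $M$ and every integer $n$, the map
\[
\pi_n Y_R(S \otimes_R M) \to \pi_n Y_R(C \otimes_R M)
\]
is an epimorphism of sheaves.
\end{corollary}

\begin{proof}
Replacing $M$ by $\Sigma^{-n}M$, we may take $n=0$. We must lift a given $x \colon A \to C \otimes_R M$ to $S \otimes_R M$ after passing to a cover of $A$. Factor $x$ as in Lemma \ref{lem:factor} and form the diagram
\[
\begin{tikzcd}
A' \arrow[r] \arrow[d] & S \otimes_R B \arrow[r] \arrow[d] & S \otimes_R M \arrow[d] \\
A \arrow[r] & C \otimes_R B \arrow[r] & C \otimes_R M
\end{tikzcd}
\]
in which the left square is a pullback. The fibre of $A' \to A$ is $B$, so $A'$ is perfect even and $A' \to A$ is a cover. The top row is the required lift.
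\end{proof}

\section{Descent and change of rings}

We first prove descent with all filtrations taken over $R$, and then let the ring vary.

\subsection{Descent over a fixed ring}

\begin{theorem}[Flat descent]
\label{thm:descent}
Let $R \to S$ be a map of $\E_1$-rings whose cofibre $C$ is even flat as a right $R$-module. For every $R$-module $M$ and every integer $q$, the square
\[
\begin{tikzcd}
\fil^q_{ev/R}(M) \arrow[r] \arrow[d] & {\Tot \fil^q_{ev/R}(S^{[\bullet]} \otimes_R M)} \arrow[d] \\
M \arrow[r] & {\Tot (S^{[\bullet]} \otimes_R M)}
\end{tikzcd}
\]
is cartesian. In particular, the upper arrows form a map of filtered spectra which is an equivalence after completion.
\end{theorem}

\begin{proof}
Fix $q$. Passing to vertical cofibres, we have to prove the vanishing of
\[
D(M) = \fib\big(Q^q_R(M) \to \Tot Q^q_R(S^{[\bullet]} \otimes_R M)\big).
\]
We claim that for every $M$
\begin{enumerate}
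\item $\pi_k D(M) = 0$ for $k \geq 2q$,
\item $D(S \otimes_R M) = 0$,
\item $D(M) \to D(S \otimes_R M) \to D(C \otimes_R M)$ is a fibre sequence.
\end{enumerate}

The first holds because $Q^q_R$ takes values in $\Sp_{<2q}$, which is closed under limits.

For the second, the cobar resolution of an $S$-module $N$ is split as an augmented cosimplicial $R$-module, the extra codegeneracies coming from the action $S \otimes_R N \to N$. Any functor takes a split augmented cosimplicial object to a limit diagram \cite[6.1.3.16]{HTT}.

For the third, it is enough that $Q^q_R$ preserves the cofibre sequence
\[
S^{[n]} \otimes_R M \to S^{[n]} \otimes_R S \otimes_R M \to S^{[n]} \otimes_R C \otimes_R M
\]
for each $n \geq -1$. We apply Lemma \ref{lem:exact}. For $n=-1$, its hypothesis is Corollary \ref{cor:epi}. For $n \geq 0$, multiplying the last two copies of $S$ gives a retraction of the first map, so the second map has a section and the hypothesis holds again.

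By (2) and (3) we have $D(M) \simeq \Sigma^{-1}D(C \otimes_R M)$ for all $M$. Iterating,
\[
\pi_k D(M) \simeq \pi_{k+m} D(C^{\otimes_R m} \otimes_R M)
\]
for all $m \geq 0$, and by (1) the right hand side vanishes when $m$ is large. Thus $D(M)=0$.

It follows that the fibres of the upper arrows form a constant filtered spectrum. Its associated graded is zero, which gives the last assertion.
\end{proof}

\subsection{Restriction of scalars}

An $R$-module $N$ is \emph{homologically even} if $\pi_{-1}Y_R(N)=0$; that is, if every map $A \to \Sigma N$ from a perfect even module is locally zero. We need only the following closure properties of this notion.

\begin{lemma}
\label{lem:closure}
The $R$-module $R$ is homologically even. If $T$ is an $\E_1$-ring and $F \colon \Mod_T \to \Mod_R$ is a colimit-preserving functor with $F(T)$ homologically even, then $F$ takes all even flat modules to homologically even ones.
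\end{lemma}

\begin{proof}
A map $A \to \Sigma R$ vanishes on its own fibre, which is a cover of $A$. For the second claim, it suffices to check that homologically even modules are closed under the operations which build even flat modules out of $T$. For retracts this is clear. For extensions it follows from the long exact sequence, for even suspensions from the invariance of the site under $\Sigma^{\pm 2}$, and for filtered colimits from the compactness of $A$.
\end{proof}

The proof of the next statement is the lifting of covers from \cite[Lemma 6.13]{P}, with Lemma \ref{lem:closure} in place of the tensor criterion used there.

\begin{proposition}[{\cite[Theorem 6.14]{P}}]
\label{prop:change}
Let $g \colon R \to T$ be a map of $\E_1$-rings with $T$ homologically even as a left $R$-module. Then $\fil^*_{ev/R}(N) \to \fil^*_{ev/T}(N)$ is an equivalence for every $T$-module $N$.
\end{proposition}

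\begin{proof}
It suffices to show that $g_*$ preserves connective sheaves. Indeed, it is then $t$-exact, so that $\tau_{\geq 2q}Y_R(N) \simeq g_*\tau_{\geq 2q}Y_T(N)$, and we evaluate at $R$.

Let $X \in \Shv(T)_{\geq 0}$, let $A \in \Perf(R)_{ev}$ and let $x \in \pi_k(X(T \otimes_R A))$ with $k<0$. Then $x$ vanishes on a cover $P \to T \otimes_R A$. The fibre $K$ of this cover is perfect even over $T$, so it is homologically even over $R$ by Lemma \ref{lem:closure} applied to restriction of scalars. Hence the composite $A \to T \otimes_R A \to \Sigma K$ vanishes on a cover $A' \to A$. By adjunction $T \otimes_R A' \to T \otimes_R A \to \Sigma K$ is null, so the first of these two maps factors through $P$. Therefore $x$ vanishes in $\pi_k((g_*X)(A'))$, as required.
\end{proof}

\subsection{Descent for algebras}

Now let $R$ be an $\E_2$-ring. Every $R$-module is then naturally a bimodule, and passing to the underlying right module is an equivalence $\Mod_R \simeq \Mod_{R^{op}}$ which takes $R$ to $R$. Even flatness on the left and on the right are therefore the same condition.

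\begin{warning}
\label{warn:rings}
Like \cite[Theorem 6.27]{P}, the next statement presupposes that the semicosimplicial bimodule $S^{[\bullet]}$ underlies a diagram of $\E_1$-rings under $R$. If $R$ is $\E_3$, the tensor product of $R$-algebras provides such a diagram. If $R$ is only $\E_2$, then $\Mod_R$ need not be braided, and we regard the diagram as given. The proof applies to every choice of it.
\end{warning}

\begin{theorem}
\label{thm:algebras}
Let $S$ be a faithfully even flat $\E_1$-algebra over an $\E_2$-ring $R$. For every $R$-module $M$, the map
\[
\fil^*_{ev/R}(M) \to \Tot \fil^*_{ev/S^{[\bullet]}}(S^{[\bullet]} \otimes_R M)
\]
is an equivalence after completion.
\end{theorem}

\begin{proof}
Each $S^{[n]}$ is homologically even as a left $R$-module. This follows from Lemma \ref{lem:closure} by induction, starting from $S^{[-1]}=R$ and applying the functor $S^{[n-1]} \otimes_R -$ to the even flat module $S$. By Proposition \ref{prop:change}, the natural map
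\[
\fil^*_{ev/R}(S^{[\bullet]} \otimes_R M) \to \fil^*_{ev/S^{[\bullet]}}(S^{[\bullet]} \otimes_R M)
\]
is a levelwise equivalence, so the claim follows from Theorem \ref{thm:descent}.
\end{proof}

\section{Comparison with the Hahn-Raksit-Wilson filtration}

In this section, all rings and algebras are $\E_\infty$. The comparison requires descent for both filtrations, and we obtain it for the second one from Theorem \ref{thm:descent} as well.

\begin{recollection}
The \emph{$\E_\infty$-even filtration} of \cite{HRW} is the right Kan extension of $(B,N) \mapsto \tau_{\geq 2*}N$ from the pairs with $B$ even to all pairs of a ring and a module. Explicitly,
\[
\fil^*_{\hrw/R}(M) \simeq \varprojlim_{B} \tau_{\geq 2*}(B \otimes_R M),
\]
where $B$ runs over the even $R$-algebras.\footnote{This is a large diagram. For the arguments below its limit may be formed in a larger universe.} It is complete, being a limit of complete filtered spectra. Construction \ref{con:functor}, Lemma \ref{lem:even_ring} and the universal property of the Kan extension yield a natural comparison map
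\begin{equation}
\label{eq:comparison}
\fil^*_{ev/R}(M) \to \fil^*_{\hrw/R}(M),
\end{equation}
which is an equivalence when $R$ is even.
\end{recollection}

Fix a ring $R$, a faithfully even flat $R$-algebra $S$ and an $R$-module $M$. For an $R$-algebra $T$ we abbreviate
\[
h(T) = \fil^*_{\hrw/T}(T \otimes_R M).
\]
Thus $h(T)$ is the limit of $h(B) \simeq \tau_{\geq 2*}(B \otimes_R M)$ over the even $T$-algebras $B$.

Spectra with no odd homotopy are closed under even suspensions, extensions, retracts and filtered colimits, so tensoring with an even flat module preserves this property. In particular, if $B$ is an even $R$-algebra, then so is each $B \otimes_R S^{[n]}$.

\begin{lemma}[{compare \cite[\S 2.2]{HRW}}]
\label{lem:hrw}
The map $h(R) \to \Tot h(S^{[\bullet]})$ is an equivalence.
\end{lemma}

\begin{proof}
With $B$ running over the even $R$-algebras, consider the square
\[
\begin{tikzcd}
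h(R) \arrow[r] \arrow[d] & \varprojlim_B h(B) \arrow[d] \\
{\Tot h(S^{[\bullet]})} \arrow[r] & {\varprojlim_B \Tot h(B \otimes_R S^{[\bullet]}).}
\end{tikzcd}
\]
The top arrow is an equivalence by definition. For each $n$, the functor $B \mapsto B \otimes_R S^{[n]}$ from even $R$-algebras to even $S^{[n]}$-algebras is left adjoint to the forgetful functor. Restricting a diagram along a left adjoint does not change its limit, so the bottom arrow is also an equivalence.

The right arrow is the limit over $B$ of the maps
\[
\tau_{\geq 2*}(B \otimes_R M) \to \Tot \tau_{\geq 2*}(B \otimes_R S^{[\bullet]} \otimes_R M).
\]
The cofibre of $B \to B \otimes_R S$ is even flat over $B$. By Theorem \ref{thm:descent} and Lemma \ref{lem:even_ring}, both applied over $B$, each of these maps is an equivalence after completion. Its source and target are complete, so it is an equivalence. Hence the left arrow is an equivalence too.
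\end{proof}

\begin{theorem}
\label{thm:comparison}
Let $R$ be an $\E_\infty$-ring which has an even, faithfully even flat $\E_\infty$-algebra $S$. For every $R$-module $M$, the map \eqref{eq:comparison} identifies $\fil^*_{\hrw/R}(M)$ with the completion of $\fil^*_{ev/R}(M)$.
\end{theorem}

\begin{proof}
Naturality of \eqref{eq:comparison} gives a square
\[
\begin{tikzcd}
\fil^*_{ev/R}(M) \arrow[r] \arrow[d] & h(R) \arrow[d] \\
{\Tot \fil^*_{ev/S^{[\bullet]}}(S^{[\bullet]} \otimes_R M)} \arrow[r] & {\Tot h(S^{[\bullet]}).}
\end{tikzcd}
\]
The rings $S^{[n]} \simeq S \otimes_R S^{[n-1]}$ are even for $n \geq 0$, so the bottom arrow is an equivalence. The right arrow is an equivalence by Lemma \ref{lem:hrw}, and the left one is an equivalence after completion by Theorem \ref{thm:algebras}. The top arrow is therefore an equivalence after completion, and its target is complete.
\end{proof}

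\end{document}
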